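\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\rbar}{\bar{r}}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Ordinary lifts via wild ramification]{Ordinary lifts of Hilbert
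modular forms via wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field, $l$ an odd prime, and
$\rbar:G_F\to\GL_2(\Flbar)$ a modular representation. Under a condition
on the image, Barnet-Lamb, Gee and Geraghty showed that $\rbar$ acquires
an ordinary modular lift over a solvable totally real extension, and has
one over $F$ if it is reducible at the places above $l$. We give a short
proof, under the Taylor--Wiles hypothesis alone, which stays within
$\GL_2$. Automorphy lifting on unitary groups is replaced by one explicit
family of triangular local representations, together with Fontaine's bound
for the ramification of finite flat group schemes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}
Let $f$ be a newform of weight two whose level is not divisible by $l^2$.
Sometimes the mod $l$ representation $\rbar_f$ shows that $f$ is ordinary
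at $l$. For instance, if $\rbar_f$ is tr\`es ramifi\'ee at $l$ in the sense
of \cite{Ser87}, then it is too ramified to come from a finite flat group
scheme, even over a tame extension of $\Q_l$. So $f$ is Steinberg at $l$,
and hence ordinary.

Over a totally real field $F$, a modular representation
$\rbar:G_F\to\GL_2(\Flbar)$ may be trivial at every place above $l$, and
then no such criterion applies. One still wants ordinary lifts, because
the modularity lifting theorems of Kisin and Gee \cite{Kis09a,Gee09} apply
to an ordinary representation only when an ordinary modular lift of its
reduction is already known.

Barnet-Lamb, Gee and Geraghty constructed these lifts in \cite{BLGG12}.
They tensor $\rbar$ with an induced representation, apply an automorphy
lifting theorem for unitary groups of rank four, and descend to $\GL_2$.
Their sequel \cite{BLGG13a} weakens the hypotheses and has the shortest
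earlier proof that we know. It quotes \cite[Theorem A.4.1]{BLGG13b}, which
rests on the same tensor product argument, and it needs the
Langlands--Tunnell theorem for one case with $l=3$. Recent work on changing
the local component of a modular lift \cite{Die26} also passes through
$\GL_4$.

We prove these results using only $\GL_2$ and a definite quaternion
algebra. Assume that $l$ is odd and that $\rbar$ satisfies the
Taylor--Wiles hypothesis (TW) of section \ref{sec:types}. We show that over
a solvable totally real extension $\rbar$ comes from an everywhere
unramified form of weight two which is ordinary above $l$ (Theorem
\ref{thm:potential}), and that it has an ordinary modular lift over $F$ if
it is reducible above $l$ (Theorem \ref{thm:ordinary}). The theorems on
prescribed types and on modularity lifting are obtained along the way. We
need no unitary groups, auxiliary Hecke characters, or analysis of big or
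adequate subgroups, and all odd primes are treated alike. Apart from
standard facts about Hilbert modular forms and deformation rings, the
inputs are Fontaine's bound, Taylor--Wiles patching for $\GL_2$, and the
theorems of Kisin and Gee which \cite{BLGG12} and \cite{BLGG13a} also use.

The idea is to apply the criterion of the first paragraph to a deformation
of $\rbar|_{G_{F_v}}$ over $k[[X]]$, where $k$ is the residue field of the
coefficients. After a base change, $\rbar$ is trivial at each $v|l$. Let
$\chi$ be a character of order $l$ cutting out the $l$-th root of a
uniformiser of $F_v$. Twisting the two characters of a supersingular
representation by $\chi$ and $\chi^{-1}$ gives a non-ordinary potentially
Barsotti--Tate representation. By moving the lattice in it we obtain a
family whose reduction is
\[
\begin{pmatrix}1&Xa\\0&1\end{pmatrix},
\]
where $a:G_{F_v}\to\F_l$ has the same kernel as $\chi$. Thus a
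\emph{non-ordinary} component of a local lifting ring has a tr\`es
ramifi\'ee point in characteristic $l$. Non-ordinary components are known
to be modular, so this point is in the support of a patched module. But
modulo $l$, forms of any level at $l$ are built up from forms of pro-$l$
Iwahori level, and these are either special or Barsotti--Tate over a tame
extension. The second kind cannot account for a tr\`es ramifi\'ee point. So
some lift is special at every $v|l$, and a standard congruence turns it
into an ordinary potentially Barsotti--Tate lift.

Several parts of this strategy are borrowed. The congruence between a type
of order $l$ and the trivial type is used away from $l$ by Skinner and
Wiles \cite{SW01}, and Taylor \cite{Tay08} combines it with patching. The
comparison of patched modules modulo $l$ for different types at $l$ comes
from Kisin's work on the Breuil--M\'ezard conjecture \cite{Kis09b}.
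Emerton, Gee, Pan and Zhu \cite{EGPZ} show that, modulo $l$ and nilpotents,
the tamely potentially semistable lifts of weight two account for all
regular potentially semistable lifts. They deduce that global lifts exist
on prescribed components, but do not prove them modular. The reduction to
pro-$l$ Iwahori level in Lemma \ref{lem:kill} is an automorphic counterpart
of their observation. To our knowledge, the use of a tr\`es ramifi\'ee
point on a non-ordinary component to produce ordinary forms is new.

Section \ref{sec:types} recalls the results of Kisin and Gee. Section
\ref{sec:local} constructs the local family, and section \ref{sec:raising}
uses it to find a lift which is special above $l$. In section
\ref{sec:main} we deduce the main theorems and compare their hypotheses
with those of \cite{BLGG12}.

\subsection{Notation}
The prime $l$ is odd, and $\eps$ is the $l$-adic cyclotomic character. We
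fix an isomorphism $\Qlbar\cong\mathbb{C}$ and a finite extension $E$ of
$\Q_l$, with integers $\cO$, uniformiser $\varpi$ and residue field $k$.
We take $E$ sufficiently large without further comment.

A representation $\rbar$ is \emph{modular} if it is the reduction of the
representation $r_\pi$ attached to a regular algebraic cuspidal automorphic
representation $\pi$ of $\GL_2(\A_F)$. We normalise $r_\pi$ so that, when
$\pi$ has (parallel) weight two, $\eps^{-1}\det r_\pi$ is the finite order
central character of $\pi$. This weight is called $0$ in \cite{BLGG12},
whose Galois representations are dual to ours.

A representation of the Galois group of an $l$-adic field is
\emph{Barsotti--Tate} if it is crystalline and its Hodge--Tate weights are
among those of $1\oplus\eps$. A two-dimensional potentially Barsotti--Tate
representation $\rho$, with $\eps^{-1}\det\rho$ of finite order, is
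\emph{ordinary} if it has a finitely ramified quotient of dimension one.
Such a quotient is unique, so the property is unaffected by finite
extension of the base field.

We use local-global compatibility for $r_\pi$ at all finite places. Above
$l$ this is \cite[Theorem 4.3]{Kis08}, since $\rbar_\pi$ will always be
absolutely irreducible. In particular, for $\pi$ of weight two and $v|l$,
the representation $r_\pi|_{G_{F_v}}$ is potentially Barsotti--Tate unless
$\pi_v$ is \emph{special}, that is, a twist of the Steinberg
representation. Its inertial type is that of $\pi_v$.

\section{Lifts of prescribed type.}\label{sec:types}

\subsection{}
Let $F$ be totally real and let $\rbar:G_F\to\GL_2(k)$ be modular. The
Taylor--Wiles hypothesis is the following.
\begin{itemize}
\item[(TW)] $\rbar|_{G_{F(\zeta_l)}}$ is absolutely irreducible. If $l=5$
and $\rbar$ has projective image $\PGL_2(\F_5)$, then $[F(\zeta_5):F]=4$.
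\end{itemize}

Let $\psi$ be a lift of $\det\rbar$ with $\eps^{-1}\psi$ of finite order.
For a finite place $v$, let $R_v^\psi$ be the universal ring for lifts of
$\rbar|_{G_{F_v}}$ with determinant $\psi$. For an inertial type $\tau$,
let $R_v^{\psi,\tau}$ be its reduced $\cO$-flat quotient whose
$\Qlbar$-points are the lifts of type $\tau$, required to be potentially
Barsotti--Tate if $v|l$. A \emph{component} of a ring is its quotient by a
minimal prime. We need the following facts from
\cite[Theorem 3.3.8]{Kis08} and \cite[\S3.1]{Gee11}.
\begin{itemize}
\item The components of $R_v^{\psi,\tau}$ have dimension $4$ if $v\nmid l$,
and $4+[F_v:\Q_l]$ if $v|l$. They are stable under conjugation by matrices
with trivial reduction.
\item If $v|l$, then $R_v^{\psi,\tau}[1/l]$ is regular, and on each
component either all $\Qlbar$-points are ordinary or none is. We call the
component ordinary or non-ordinary accordingly.
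\end{itemize}

A \emph{lifting datum} $\cD=(\psi,S,(\tau_v,C_v)_{v\in S})$ consists of
such a $\psi$, a finite set $S$ of finite places containing those above $l$
and those where $\rbar$ or $\psi$ ramifies, and for each $v\in S$ a type
$\tau_v$ and a component $C_v$ of $R_v^{\psi,\tau_v}$. A lift of $\rbar$
has \emph{type $\cD$} if it has determinant $\psi$, is unramified outside
$S$, and lies on $C_v$ for each $v\in S$. Let $R_\cD$ be the corresponding
universal deformation ring.

\begin{thm}[Kisin, Gee]\label{thm:KG}
Suppose that $\rbar$ is modular and satisfies \textup{(TW)}, and let $\cD$
be a lifting datum.
\begin{enumerate}
\item We have $\dim R_\cD\ge1$.
\item Suppose that $\rbar$ has a modular lift of weight two which is
potentially Barsotti--Tate at each $v|l$, and ordinary wherever $C_v$ is.
Then $R_\cD$ is finite over $\cO$, and every $\Qlbar$-valued lift of type
$\cD$ is modular. In particular, a modular lift of type $\cD$ exists.
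\end{enumerate}
\end{thm}

The dimension bound and the finiteness are Propositions 3.1.4 and 3.1.5 of
\cite{Gee11}. The modularity is \cite[Theorem 1.1]{Gee09}, which extends
\cite[Theorem 3.5.5]{Kis09a}. Until we have constructed an ordinary lift,
we will use this theorem only when every $C_v$ with $v|l$ is non-ordinary.

\section{A wildly ramified family.}\label{sec:local}

\subsection{}
Let $\Q_{l^2}$ be the unramified quadratic extension of $\Q_l$, and let
$\lambda:G_{\Q_{l^2}}\to\Z_{l^2}^\times\subset\cO^\times$ be a Lubin--Tate
character. On inertia, $\eps\lambda^{-1}$ is the conjugate of $\lambda$. So
$\lambda\oplus\eps\lambda^{-1}$ is Barsotti--Tate, and neither summand is
finitely ramified. Let $K_0/\Q_{l^2}$ be the finite extension cut out by
$\lambda$ and $\eps$ modulo $l$.

Let $K$ be a finite extension of $K_0$, with uniformiser $\varpi_K$. Since
$\zeta_l\in K$, there is a character $\chi:G_K\to\cO^\times$ of order $l$
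which cuts out $K(\varpi_K^{1/l})$.

\begin{lem}\label{lem:sigma}
There is an element $\sigma\in G_K$ with $\chi(\sigma)\ne1$ and the
following property. If $T$ is a stable lattice in an $l$-adic
representation of $G_K$ which becomes Barsotti--Tate over a finite tamely
ramified extension, then $\sigma$ acts trivially on $T/lT$.
\end{lem}

\begin{proof}
For a finite extension $K'/K$ with absolute ramification index $e(K')$, put
$u(K')=e(K')l/(l-1)$. We use Serre's upper numbering of ramification
groups. A generator of the Galois group of $K(\varpi_K^{1/l})/K$ multiplies
the uniformiser $\varpi_K^{1/l}$ by a primitive $l$-th root of unity
$\zeta_l$, and $\zeta_l-1$ has normalised valuation $u(K)$ in this field.
So the unique ramification break is $u(K)$, and we can choose
$\sigma\in G_K^{u(K)}$ with $\chi(\sigma)\ne1$.

Suppose that $T[1/l]$ is Barsotti--Tate over the tame extension $K'$. Then
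$T$ is the Tate module of an $l$-divisible group over $\cO_{K'}$
\cite[Corollary 2.2.6]{Kis06}, so $T/lT$ comes from a finite flat group
scheme killed by $l$. By Fontaine's bound \cite[Th\'eor\`eme A]{Fon85},
$G_{K'}^u$ acts trivially on the points of such a group scheme for all
$u>u(K')-1$. (Fontaine's numbering is shifted by one.) As $K'/K$ is tame,
$G_K^{u(K)}=G_{K'}^{u(K')}$, and the lemma follows.
\end{proof}

Put $\tau=(\chi\oplus\chi^{-1})|_{I_K}$, and let $R^{\eps,\tau}$ be the
ring of section \ref{sec:types} for the trivial representation
$G_K\to\GL_2(k)$. Let $b\in R^{\eps,\tau}$ be the upper right entry of the
image of $\sigma$ under the universal lift.

\begin{lem}\label{lem:family}
There are a non-ordinary component $C$ of $R^{\eps,\tau}$ and a local
$\cO$-algebra homomorphism $C\to k[[X]]$ which sends $b$ to $X$.
\end{lem}

\begin{proof}
Put $\alpha=\lambda\chi$, $\beta=\eps\lambda^{-1}\chi^{-1}$ and
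$\delta=\chi(\sigma)-\chi(\sigma)^{-1}$. On $G_K$ we have
$\alpha-\beta\equiv\chi-\chi^{-1}\pmod l$. The element $\delta$ divides the
difference of any two $l$-th roots of unity, and $l\in\delta\varpi\cO$
because $l>2$. Hence $(\alpha-\beta)/\delta$ takes values in $\cO$, and its
value at $\sigma$ is $1$ modulo $\varpi$. Therefore
\[
\rho_X=
\begin{pmatrix}1&-X/\delta\\0&1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
\begin{pmatrix}1&X/\delta\\0&1\end{pmatrix}
=\begin{pmatrix}\alpha&X(\alpha-\beta)/\delta\\0&\beta\end{pmatrix}
\]
is a lift of the trivial representation to $\cO[[X]]$, with determinant
$\eps$.

Its specialisation at any $X\in\varpi\cO$ is isomorphic over $E$ to
$\alpha\oplus\beta$, which is potentially Barsotti--Tate of type $\tau$ and
is not ordinary. A power series which vanishes on $\varpi\cO$ is zero, so
$\rho_X$ comes from a map $R^{\eps,\tau}\to\cO[[X]]$. The target is a
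domain, so this map factors through a component $C$, necessarily
non-ordinary. Now reduce modulo $\varpi$.
\end{proof}

\section{Raising the level at $l$.}\label{sec:raising}

Throughout this section we make the following assumption.
\begin{itemize}
\item[$(*)$] The representation $\rbar$ is modular, satisfies (TW), and is
unramified at all finite places. For each $v|l$, it is trivial on $G_{F_v}$,
and $F_v$ contains a copy of $K_0$.
\end{itemize}
For $v|l$, section \ref{sec:local} provides $\chi_v$, $\sigma_v$, $\tau_v$,
$b_v$ and $C_v$. We view $\chi_v$ also as a character of $F_v^\times$, with
conductor exponent $n_v\ge2$. Let $\eta$ be the Teichm\"uller lift of
$\bar\eps^{-1}\det\rbar$, and put $\psi=\eta\eps$. The character $\eta$ is
totally even, everywhere unramified, and trivial at each $v|l$.

\subsection{Quaternionic forms}
The local degrees of $F$ above $l$ are even, so $[F:\Q]$ is even. Let $D$
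be the quaternion algebra over $F$ ramified exactly at the infinite places,
and identify $(D\otimes_F\A_F^\infty)^\times$ with $\GL_2(\A_F^\infty)$. We
use three subgroups of $\prod_{v|l}\GL_2(\cO_{F_v})$:
\begin{itemize}
\item $P$, the matrices which are upper unipotent modulo each $v$;
\item $B$, the matrices which are upper triangular modulo each $v^{n_v}$;
\item $V$, the matrices which are trivial modulo each $v^{n_v}$.
\end{itemize}
Thus $P$ is a pro-$l$ group, $V$ is normal in $P$, and $V\subset B$.

By a \emph{tame level} we mean an open subgroup $U=\prod_{v\nmid l}U_v$ of
$\prod_{v\nmid l}\GL_2(\cO_{F_v})$ such that some $U_w$ is a pro-$p$ group,
with $p\ne l$. Let $H\subset\prod_{v|l}\GL_2(\cO_{F_v})$ be open, and let
$\xi:H\to\cO^\times$ be a smooth character which is trivial on scalars. For
$A=\cO$ or $k$, consider the functions
$f:D^\times\backslash\GL_2(\A_F^\infty)\to A$ with
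\[
f(guhz)=\xi(h)\eta(z)f(g)
\qquad(u\in U,\ h\in H,\ z\in(\A_F^\infty)^\times).
\]
Let $\Sigma$ be a finite set of finite places containing those above $l$
and those where $U$ is not maximal. The Hecke operators $T_q$ for
$q\notin\Sigma$ act on this module. We write $\cS(UH,\xi,A)$ for its
localisation at the maximal ideal attached to $\rbar$, and omit $\xi$ when
it is trivial. The following properties are standard; see
\cite[\S1]{Tay06} and \cite[\S3.1]{Kis09a}.
\begin{itemize}
\item[(S1)] $\cS(UH,\xi,k)=\cS(UH,\xi,\cO)/\varpi$. Indeed, the finite
isotropy groups
$(UH(\A_F^\infty)^\times\cap g^{-1}D^\times g)/F^\times$ embed in
$U_wF_w^\times/F_w^\times$, so their orders are prime to $l$.
\item[(S2)] $\cS(UH,\xi,\cO)\otimes_\cO\Qlbar$ is the direct sum of the
$\xi$-eigenspaces for $UH$ in $\pi^\infty$, where $\pi$ runs over the
cuspidal representations of weight two such that $r_\pi$ lifts $\rbar$ and
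has determinant $\psi$.
\item[(S3)] Let $r^\univ:G_F\to\GL_2(R_\Sigma)$ be the universal
deformation of determinant $\psi$ unramified outside $\Sigma$. Then
$R_\Sigma$ acts on these modules, with $\tr r^\univ(\Frob_q)$ acting as
$T_q$. These traces generate $R_\Sigma$ topologically, so Hecke-equivariant
maps are $R_\Sigma$-linear.
\end{itemize}

Given tame characters $\mu=(\mu_v)_{v|l}$ of the groups $\cO_{F_v}^\times$,
define a character of $B$ by
\[
\theta_\mu\begin{pmatrix}a&*\\ *&d\end{pmatrix}
=\prod_{v|l}(\mu_v\chi_v)(a_v/d_v),
\]
and put $\theta=\theta_1$. As $\chi_v$ has order $l$, it disappears when we
reduce $\theta_\mu$ modulo $\varpi$. As $l$ is odd, $(\mu_v\chi_v)^2$ has
conductor exponent $n_v$. A generic representation of $\GL_2(F_v)$ has the
same conductor as its central character exactly when it is a principal
series with one unramified character. Twisting by $(\mu_v\chi_v)^{-1}$ and
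using the theory of new vectors \cite{Cas73}, we get:
\begin{itemize}
\item[(S4)] For $\pi$ as in (S2), the character $\theta_\mu$ occurs in
$\bigotimes_{v|l}\pi_v$ if and only if each $\pi_v$ is a principal series
of inertial type $\mu_v\chi_v\oplus(\mu_v\chi_v)^{-1}$.
\end{itemize}

The next lemma records two familiar congruences.

\begin{lem}\label{lem:congruence}
\begin{enumerate}
\item The representation $\rbar$ has a modular lift of weight two which is
potentially Barsotti--Tate at every $v|l$.
\item If some $\pi$ as in \textup{(S2)} is special at every $v|l$, then
this lift can be taken to be ordinary at every $v|l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Transfer a form giving rise to $\rbar$ to $D^\times$, and shrink its
level at $l$ until it acts trivially on the coefficient lattice modulo
$\varpi$. This shows that $\cS(UH,k)\ne0$ for some $U$ and some open normal
subgroup $H$ of $P$. Since $P/H$ is an $l$-group, $\cS(UP,k)\ne0$. The
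product of the Iwahori subgroups acts on this space through an abelian
group of order prime to $l$, and scalars act trivially. So any eigenvector
lies in $\cS(UB,\theta_\mu,k)$ for some $\mu$. Now apply (S1), (S2) and
(S4).

(2) Write $\pi_v=\mathrm{St}\otimes\mu_v$. Then $\mu_v^2=\eta_v=1$, so
$\mu_v$ is tame. The Iwahori subgroup acts on a line in $\pi_v$ through
$\mu_v(ad)=\mu_v(a/d)$, and the operator
$\mathbf{U}_v=\sum_{t\bmod v}
\left(\begin{smallmatrix}\varpi_v&t\\0&1\end{smallmatrix}\right)$
acts on this line by $\pm1$. Reducing modulo $\varpi$, we find for some $U$
a non-zero vector in $\cS(UB,\theta_\mu,k)$ on which each $\mathbf{U}_v$
acts by $\pm1$. By (S1), the commuting operators $\mathbf{U}_v$ have a
common eigenvector with unit eigenvalues in
$\cS(UB,\theta_\mu,\cO)\otimes_\cO\Qlbar$, and we may take it to lie in a
single $\pi'$. At each $v|l$, the representation $r_{\pi'}$ is potentially
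Barsotti--Tate by (S4). It is ordinary because the eigenvalue of
$\mathbf{U}_v$ is a unit \cite{Wil88,Hid89}.
\end{proof}

\subsection{A bound independent of the tame level}
For $v|l$, let $J_v\subset R_\Sigma$ be the ideal generated by the entries
of $r^\univ(\sigma_v)-1$. Put $J=\prod_{v|l}J_v$ and $N=[P:V]$.

\begin{lem}\label{lem:kill}
Suppose that no $\pi$ as in \textup{(S2)} is special at every $v|l$. Then
$J^N$ annihilates $\cS(UB,\theta,k)$, for every $U$ and $\Sigma$.
\end{lem}

\begin{proof}
Put $M=\cS(UP,\cO)$. If $\pi$ contributes to $M$, then each $\pi_v$ with
$v|l$ is either special or a tamely ramified principal series. By
hypothesis, there is therefore a place $v|l$ at which $r_\pi$ becomes
Barsotti--Tate over a tame extension. Order the places above $l$ as
$v_1,\dots,v_s$, and write $M[1/l]=\bigoplus_iW_i$, where $W_i$ collects
those $\pi$ for which $v_i$ is the first such place. The graded pieces
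$M^{(i)}$ of the filtration $M\cap(W_1\oplus\dots\oplus W_i)$ are
$R_\Sigma$-stable lattices in the $W_i$. Lemma \ref{lem:sigma} applies at
$v_i$ to $T=M^{(i)}\otimes_{R_\Sigma}r^\univ$, and gives
$J_{v_i}M^{(i)}\subset lM^{(i)}$. So $J$ annihilates
$M/\varpi=\cS(UP,k)$.

Now put $Y=\cS(UV,k)$, and let $\mathfrak{a}$ be the augmentation ideal of
$k[P/V]$. This algebra is local and has dimension $N$ over $k$, so
$\mathfrak{a}^N=0$. Its action on $Y$ commutes with $R_\Sigma$, and we have
just shown that $J$ annihilates $Y[\mathfrak{a}]=\cS(UP,k)$. Hence
$J\cdot Y[\mathfrak{a}^i]\subset Y[\mathfrak{a}^{i-1}]$ for all $i\ge1$,
and so $J^NY=0$. Finally, $\cS(UB,\theta,k)$ is a submodule of $Y$.
\end{proof}

\subsection{Patching}
Fix a finite place $w\nmid l$, and put $S=\{v|l\}\cup\{w\}$. Let $U$ be the
principal congruence subgroup of level $w$, and put
$M_0=\cS(UB,\theta,\cO)$. Put $R_v=R_v^{\psi,\tau_v}$ for $v|l$, let $R_w$
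be the maximal reduced $\cO$-flat quotient of $R_w^\psi$, and put
$R^\loc=\widehat\bigotimes_{v\in S}R_v$. We take $E$ so large that the
components of each $R_v$ are geometrically integral. By
\cite[Lemma 3.3]{BLGHT}, the components of $R^\loc$ are then the completed
tensor products of components of the $R_v$, and they have dimension
$1+3|S|+[F:\Q]$.

We recall the Taylor--Wiles--Kisin construction. By
\cite[Proposition 3.2.5]{Kis09a}, there are an integer $h$ and, for each
$n\ge1$, a set $Q_n$ of $h$ places outside $S$, with the following
properties.
\begin{itemize}
\item Each $q\in Q_n$ has norm $1$ modulo $l^n$, and $\rbar(\Frob_q)$ has
distinct eigenvalues.
\item The ring $R_n^\square\cong R_{S\cup Q_n}[[z_1,\dots,z_{4|S|-1}]]$ of
deformations framed at $S$ is topologically generated over
$\widehat\bigotimes_{v\in S}R_v^\psi$ by $m=h+|S|-1-[F:\Q]$ elements.
\end{itemize}
Let $\Delta_n$ be the maximal $l$-power quotient of
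$\prod_{q\in Q_n}(\cO_F/q)^\times$. Choosing an eigenvalue of each
$\rbar(\Frob_q)$ gives a map $\cO[\Delta_n]\to R_{S\cup Q_n}$ and an
$R_{S\cup Q_n}$-direct summand $M_n$ of $\cS(U_nB,\theta,\cO)$, where
$U_n\subset U$ is the Taylor--Wiles level at $Q_n$. The module $M_n$ is
free over $\cO[\Delta_n]$, with coinvariants $M_0$; see
\cite[\S2]{Tay06} and \cite[\S\S2.1--2.2]{Kis09b}. By (S4), the action of
$R_v^\psi$ on $M_n^\square=M_n\otimes_{R_{S\cup Q_n}}R_n^\square$ factors
through $R_v$. Put
\[
R_\infty=R^\loc[[x_1,\dots,x_m]],\qquad
\Lambda=\cO[[y_1,\dots,y_h,z_1,\dots,z_{4|S|-1}]].
\]
Both rings have dimension $h+4|S|$. The ring $R_\infty$ acts on
$M_n^\square$ through a choice of $m$ generators. The ring $\Lambda$ acts
by sending the $1+y_i$ to generators of the cyclic factors of $\Delta_n$,
and this action lifts to a map $\Lambda\to R_\infty$. For fixed $i$ and
large $n$, the finite module $M_n^\square/\m_\Lambda^i$ is free over
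$\Lambda/\m_\Lambda^i$, of rank equal to that of $M_0$. The usual diagonal
argument now gives integers $n(1)<n(2)<\cdots$, a map
$\Lambda\to R_\infty$, and an $R_\infty$-module $M_\infty$ such that:
\begin{itemize}
\item[(P1)] $M_\infty$ is finite and free over $\Lambda$;
\item[(P2)] $M_\infty/(y,z)M_\infty\cong M_0$ as $R^\loc$-modules;
\item[(P3)] $M_\infty/\m_\Lambda^i\cong M_{n(i)}^\square/\m_\Lambda^i$ as
$R^\loc$-modules, for every $i$.
\end{itemize}
By (P1), the depth of $M_\infty$ equals $\dim R_\infty$. Its support is
therefore a union of irreducible components of $\Spec R_\infty$.

\begin{prop}\label{prop:special}
Under assumption $(*)$, some $\pi$ as in \textup{(S2)} is special at every
$v|l$.
\end{prop}

\begin{proof}
The components $C_v$ of Lemma \ref{lem:family} are non-ordinary. By Lemma
\ref{lem:congruence}(1) and Theorem \ref{thm:KG}, there is thus a modular
lift of determinant $\psi$ which is unramified outside $l$ and lies on
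$C_v$ for each $v|l$. It contributes to $M_0$ by (S4), so by (P2) it gives
a point of the support of $M_\infty$. Let $Z$ be an irreducible component
of the support through this point. Then $Z$ is a component of
$\Spec R_\infty$. For $v|l$ the ring $R_v[1/l]$ is regular, so our lift
lies on no component of $R_v$ except $C_v$. Hence
\[
Z=\Spec\Bigl(C_w\mathbin{\widehat\otimes}
\widehat{\bigotimes}_{v|l}C_v\Bigr)[[x_1,\dots,x_m]]
\]
for some component $C_w$ of $R_w$.

Map this ring to $k[[X]]$ by using Lemma \ref{lem:family} on each $C_v$
with $v|l$, the residue map on $C_w$, and $x_i\mapsto0$. The element
$b=\prod_{v|l}b_v$ goes to a power of $X$. The kernel is therefore a prime
in the support of $M_\infty$ which contains $\varpi$ but not $b$. It
follows that no power of $b$ annihilates $M_\infty/\varpi$.

Suppose that the proposition is false. The element $b_v$ acts on
$M_n^\square$ as an entry of a conjugate of $r^\univ(\sigma_v)-1$, so $b$
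acts as an element of $JR_n^\square$. By Lemma \ref{lem:kill}, $b^N$
annihilates $M_n^\square/\varpi$ for every $n$. By (P3) it annihilates
$M_\infty/(\varpi,\m_\Lambda^i)$ for every $i$, and hence
$M_\infty/\varpi$. This is a contradiction.
\end{proof}

\section{Main results.}\label{sec:main}

\subsection{}
In this subsection $l$ is any odd prime, $F$ is any totally real field, and
$\rbar:G_F\to\GL_2(\Flbar)$ is a modular representation satisfying (TW).

\begin{thm}\label{thm:potential}
Let $F'/F$ be a finite extension. There are a finite solvable totally real
extension $L/F$ and a cuspidal automorphic representation $\pi$ of
$\GL_2(\A_L)$ of weight two such that:
\begin{itemize}
\item $L$ is linearly disjoint from $F'$ over $F$, and $\rbar|_{G_{L_v}}$
is trivial for each $v|l$;
\item $\pi$ is unramified at every finite place;
\item $r_\pi$ lifts $\rbar|_{G_L}$ and is ordinary at each $v|l$.
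\end{itemize}
\end{thm}

\begin{proof}
We may assume that $F'$ is Galois over $F$ and contains
$\overline{F}^{\ker\rbar}(\zeta_l)$. By \cite[Lemma 4.1.2]{CHT}, there is a
solvable Galois extension $L/F$, linearly disjoint from $F'$, with
prescribed Galois completions at any finite set of places. Modularity and
(TW) pass to such an $L$ if it is totally real, so we can choose $L$
totally real with $\rbar|_{G_L}$ satisfying $(*)$.

By Proposition \ref{prop:special} and Lemma \ref{lem:congruence}(2),
$\rbar|_{G_L}$ has a modular lift of weight two which is potentially
Barsotti--Tate and ordinary at each $v|l$. So Theorem \ref{thm:KG}(2)
applies to every lifting datum over $L$. Take $\psi$ as in section
\ref{sec:raising}, $S=\{v|l\}$, each $\tau_v$ trivial, and each $C_v$ the
component through $\eps\oplus1$. The resulting modular lift $r_\pi$ is
unramified outside $l$, and Barsotti--Tate and ordinary above $l$. By
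local-global compatibility, $\pi$ is everywhere unramified.
\end{proof}

The remaining results follow by the method of Khare and Wintenberger, as
they do in \cite{BLGG12}.

\begin{thm}\label{thm:types}
For every lifting datum $\cD$, the representation $\rbar$ has a lift
$G_F\to\GL_2(\Qlbar)$ of type $\cD$, and every such lift is modular.
\end{thm}

\begin{proof}
Take $L$ as in Theorem \ref{thm:potential}, with
$F'=\overline{F}^{\ker\rbar}(\zeta_l)$. Let $v'$ be a place of $L$ above
$v\in S$. As $C_v$ is an $\cO$-flat domain, the restriction to $G_{L_{v'}}$
of the lift over $C_v$ lies on some component of the lifting ring of type
$\tau_v|_{I_{L_{v'}}}$. These components form a lifting datum $\cD_L$ over
$L$, and restriction gives a map $R_{\cD_L}\to R_\cD$. This map is finite,
because $\rbar|_{G_L}$ is absolutely irreducible \cite[\S3.25]{Gee22}.

By Theorem \ref{thm:KG}(2) over $L$, the ring $R_{\cD_L}$ is finite over
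$\cO$, and hence so is $R_\cD$. By Theorem \ref{thm:KG}(1), $R_\cD$ then
has a $\Qlbar$-point. Any such point is modular over $L$ by Theorem
\ref{thm:KG}(2), and so over $F$ by solvable descent.
\end{proof}

To obtain ordinary lifts over $F$ we need local ones. The next statement is
\cite[Lemma 6.1.6]{BLGG12}. We include a shortened form of its proof, whose
second case is attributed there to Brian Conrad.

\begin{lem}\label{lem:locallift}
Let $K/\Q_l$ be finite, let $\bar\rho:G_K\to\GL_2(k)$ be reducible, and let
$\psi$ be a lift of $\det\bar\rho$ with $\eps^{-1}\psi$ of finite order.
Then $\bar\rho$ has an ordinary potentially Barsotti--Tate lift with
determinant $\psi$.
\end{lem}

\begin{proof}
Write $\bar\rho\cong\bar\beta\otimes
\left(\begin{smallmatrix}\bar\nu\bar\eps&*\\0&1\end{smallmatrix}\right)$,
with extension class $c\in H^1(G_K,k(\bar\nu\bar\eps))$. It is enough to
find a finitely ramified lift $\nu\ne1$ of $\bar\nu$ such that $c$ lifts to
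$H^1(G_K,\cO(\nu\eps))$. Indeed, $H^1(G_K,E(\nu\eps))$ and its Bloch--Kato
subspace $H^1_f$ then both have dimension $[K:\Q_l]$, so the lifted
extension is potentially crystalline. We can twist it by the lift $\beta$
of $\bar\beta$ with $\beta^2\nu\eps=\psi$, which exists as $l$ is odd.

By Tate duality, $c$ lifts if and only if it is orthogonal to the image of
the connecting map
\[
\partial:H^0(G_K,(E/\cO)(\nu^{-1}))\to H^1(G_K,k(\bar\nu^{-1})).
\]
If $\bar\nu\ne1$, take its Teichm\"uller lift; the source of $\partial$ is
zero. If $\bar\nu=1$, let $a_0,a_1:G_K\to\F_l$ be homomorphisms, with $a_0$
unramified, $a_0(\Frob)=1$, and $a_1$ ramified. Choose $s\in\{0,1\}$ and
$t\in\cO$ such that $a=sa_1+\bar ta_0$ is non-zero and orthogonal to $c$.
Let $\zeta\in\cO$ be a primitive $l$-th root of unity and put
$\delta=\zeta-1$. Let $\nu$ be the product of $\zeta^{sa_1}$ and the
unramified character sending $\Frob$ to $1+\delta t$. Then
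$\nu\equiv1+\delta a\pmod{\delta\varpi}$. So $\nu\ne1$, the source of
$\partial$ is $\delta^{-1}\cO/\cO$, and its image is $ka$.
\end{proof}

\begin{thm}\label{thm:ordinary}
Suppose that $\rbar|_{G_{F_v}}$ is reducible for each $v|l$, and let $\psi$
be a lift of $\det\rbar$ with $\eps^{-1}\psi$ of finite order. Then $\rbar$
has a modular lift with determinant $\psi$ which is potentially
Barsotti--Tate and ordinary at each $v|l$.
\end{thm}

\begin{proof}
Let $S$ consist of the places above $l$ and those where $\rbar$ or $\psi$
ramifies. For $v|l$, take the local lift given by Lemma
\ref{lem:locallift}. For the other $v\in S$, take any modular lift $r$ of
$\rbar$, twist it by the square root of $\psi/\det r$ with trivial
reduction, and restrict to $G_{F_v}$. Components through these local lifts
form a lifting datum, and Theorem \ref{thm:types} applies.
\end{proof}

\begin{thm}\label{thm:mlt}
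Let $r:G_F\to\GL_2(\Qlbar)$ be a lift of $\rbar$ which ramifies at finitely
many places and is potentially Barsotti--Tate at each $v|l$, with
$\eps^{-1}\det r$ of finite order. Then $r$ is modular.
\end{thm}

\begin{proof}
The lift $r$ has type $\cD$ for some $\cD$. Apply Theorem \ref{thm:types}.
\end{proof}

\subsection{Comparison of hypotheses}
Theorems \ref{thm:potential}, \ref{thm:types}, \ref{thm:ordinary} and
\ref{thm:mlt} give the conclusions of Proposition 6.1.3 and Theorems 6.1.5,
6.1.7 and 6.1.8 of \cite{BLGG12}, respectively. The main hypothesis there
is that $l\ge5$, that $\rbar(G_{F(\zeta_l)})$ is $2$-big, and that
$\zeta_l$ has degree greater than $2$ over $\overline{F}^{\ker\ad\rbar}$.
This implies (TW): a $2$-big group is absolutely irreducible, and when
$l=5$ the last condition forces $[F(\zeta_5):F]=4$. The hypotheses of
Theorems 6.1.9--6.1.11 of \cite{BLGG12}, and of Theorem A of
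\cite{BLGG13a}, visibly imply (TW).

The alternative hypothesis in \cite{BLGG12} is that $\rbar$ is irreducible
and induced from a CM quadratic extension not contained in $F(\zeta_l)$.
This also implies (TW), unless $\rbar$ has projective image $(\Z/2)^2$ and
is induced from the quadratic subextension of $F(\zeta_l)/F$ as well.
Ordinary lifts exist in that case too, by the classical argument with forms
of weight one (compare \cite[\S3]{BLGG13a}).

\begin{prop}
If $\rbar$ is modular, irreducible and induced from a quadratic extension,
then Theorems \ref{thm:potential} and \ref{thm:ordinary} hold without
\textup{(TW)}.
\end{prop}

\begin{proof}
Inducing the Teichm\"uller lift of the character gives a totally odd lift
$r_1$ of $\rbar$ whose image has order prime to $l$. It comes from a theta
series of weight one. Suppose that $\rbar$ is reducible at each $v|l$. Then
each $r_1|_{G_{F_v}}$ is a sum of two characters, and after a global twist
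of finite order we may assume that one of the two is unramified. The theta
series then has an ordinary $l$-stabilisation, which lies in a Hida family
of the same tame level \cite[Theorem 3]{Wil88}. A weight two specialisation
whose nebentypus is ramified at each $v|l$ is potentially Barsotti--Tate
and ordinary at these places. Undoing the twist, and adjusting the
determinant by a square root as before, gives Theorem \ref{thm:ordinary}.

For Theorem \ref{thm:potential}, choose $L$ over which $\rbar$ is
everywhere unramified, trivial above $l$, and still irreducible. The same
construction over $L$, with no twist, gives an ordinary lift unramified
outside $l$. Now enlarge $L$ to make its inertial types above $l$ trivial.
\end{proof}

\begin{rem}
We do not claim Theorems \ref{thm:types} and \ref{thm:mlt} when
$\rbar|_{G_{F(\zeta_l)}}$ is reducible. The proofs of their counterparts in
\cite{BLGG12} also use the irreducibility of this restriction, which should
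be read as part of the dihedral hypothesis there. Theorem \ref{thm:types}
is in fact false without it, by an example going back to Serre. Take $F=\Q$
and $l=3$, and induce $\rbar$ from a class group character of
$\Q(\sqrt{-39})$ of order four. There are local lifts of determinant
$\eps\cdot(\frac{\cdot}{13})$ which are Barsotti--Tate at $3$ and of type
$1\oplus(\frac{\cdot}{13})$ at $13$. But there is no cusp form of weight
two and level $13$ with quadratic character.
\end{rem}

\end{document}
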